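\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Immune Speed and the Effective Size of HIV in a Stochastic Predator-Prey Model of Chronic Infection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The genetic diversity of HIV within a host is that of a population far smaller than the number $N$ of infected cells. From an analysis of a single escape mutation, Leviyang proposed that the effective size $N_e$ is set by the speed $\epsilon$ of the CD8 response and is of order $\epsilon^{-1/2}$. We prove this law, with logarithmic corrections, for an individual based model of a whole chronic infection. The model has infinitely many epitopes, recurrent escape mutations, and CD8 clones that expand in response to the virus. The selection coefficients are produced by the dynamics.

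When escapes accumulate along a chain, we show that $c\sqrt{\log N/\epsilon}\le N_e\le(\log N)^C/\sqrt\epsilon$, uniformly over a wide range of mutation rates and patterns of CD8 stimulation. The upper bound also holds for the time to the common ancestor of all $N$ cells. For broad responses and polynomially small mutation rates, $N_e$ is exactly of order $\sqrt{\log N/\epsilon}$. The lower bound holds for every immune response of speed $\epsilon$ in a non-recombining population. The upper bound needs a restriction on the routes of escape: if each mutation creates a new antigenic variant, then $N_e$ can grow as a power of $N$.
\end{abstract}

\section{Introduction}

A person with untreated HIV carries about $10^7$ productively infected cells, yet the sequence diversity of the virus suggests an effective population size near $10^3$ \cite{LB,Shriner}. The origin and meaning of this gap have long been debated \cite{RC,Kouyos}. One candidate cause is selection by CD8 T cells. A CD8 clone recognizes a short viral peptide, called an epitope, that an infected cell presents on its MHC I molecules. A mutation that prevents presentation hides the cell from that clone. The mutant spreads, other clones expand against the epitopes it still presents, and the process repeats.

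Leviyang \cite{L09} studied one such event in a predator-prey model with two viral variants and one slowly responding CD8 clone. The lineages of a sample pass through bottlenecks whose size and length are fixed by the rate $\epsilon$ of the CD8 response. This led to the proposal that the effective size is of order $\epsilon^{-1/2}$ and is not governed by the census size. A single escape is a transient, however, while effective size describes the long run. Attack at many epitopes and recurrent mutation lay outside that model. Recurrent mutation is a real obstacle, since in a large population each escape arises many times and its spread need not remove any diversity.

In this paper we consider a chronic infection with an unlimited succession of escapes, and we define the effective size as the mean time back to the common ancestor of two cells. We prove that it equals $\epsilon^{-1/2}$ up to powers of the logarithm of the census size, and we find its exact order when the response is broad. We then show how far the two halves of this result extend. The lower bound depends only on immune speed, while the upper bound fails if the virus has unlimited routes of escape.

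The closest earlier work is of two kinds. The first treats selection as given in advance. Leviyang \cite{L12} described the lineages after one episode of attack of fixed strength on finitely many epitopes. Durrett and Mayberry \cite{DM} analyzed successive sweeps with a fixed selection coefficient. Schweinsberg \cite{Sch} proved that the genealogy in such a model is the Bolthausen--Sznitman coalescent for a window of mutation rates of size $N^{-o(1)}$, as predicted in \cite{DWF}. The same limit holds for branching Brownian motion with a prescribed absorbing barrier \cite{BBS}. The second kind includes immune feedback and relies on traveling wave approximations and simulation \cite{RR,YNS,Marchi,Chardes,GP}. In particular, Neher, Kessinger and Shraiman \cite{NKS} predict a coalescence time of order $\sigma^{-1}\sqrt{\log(N\sigma)}$ when the variance in fitness is $\sigma^2$, and Yan, Neher and Shraiman \cite{YNS} balance $\sigma^2$ against the growth of immunity. Together these heuristics give the order in our Theorem \ref{T:broad}. To our knowledge, no bound of this kind has been proved for a model with immune feedback.

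Our proofs do not assume that the population settles into a steady wave. As in the structured coalescent \cite{KDH,DWF}, we condition on the history of the variants and follow lineages backward. The main step is a deformation of ancestral paths, which shows that every lineage has a fair chance of visiting the newest variant while it is still rare. Spreading a deformation over a long distance to make it cheap is an idea familiar from Mermin--Wagner arguments in statistical mechanics \cite{Pfister}.

\section{The Model}\label{S:model}

There are $N$ infected cells in each generation $t=0,1,2,\dots$ and the epitopes are numbered $1,2,\dots$. A cell of \emph{strain} $k\ge0$ has escaped at the first $k$ epitopes. Let $n_k(t)$ be the number of such cells and $x_k=n_k/N$. Let $p_k(t)$ be the strength of the CD8 clone against epitope $k$. The \emph{pressure} on strain $k$ and its \emph{growth factor} are
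\begin{equation}
P_k=\sum_{j>k}p_j,\qquad w_k=\frac{e^{-P_k}}{\sum_j x_je^{-P_j}}.
\end{equation}
Each cell of generation $t+1$ independently chooses a parent, a given cell of strain $k$ being chosen with probability $w_k(t)/N$. It then has strain $k+1$ with probability $\mu_k$ and strain $k$ otherwise. The clones grow with antigen and wane without it:
\begin{equation}\label{E:cd8}
p_k(t+1)=p_k(t)+\epsilon\Big(\sum_j\kappa_{jk}x_j(t)-\alpha p_k(t)\Big).
\end{equation}
This is the linear response of \cite{NM}, which we use in place of the logistic response of \cite{L09}. At time $0$ all cells have strain $0$ and all $p_k$ vanish.

We fix $\alpha\ge0$ and $\delta\in(0,1]$, and assume that $\kappa_{jk}\ge0$ and
\begin{equation}\label{E:kernel}
\delta\mu\le\mu_k\le\mu,\qquad \kappa_{j,j+1}\ge\delta,\qquad \sum_k\kappa_{jk}\le1,\qquad \sum_j\kappa_{jk}\le1.
\end{equation}
Thus the total response grows by at most $\epsilon$ per generation, and each strain stimulates the clone against its first remaining epitope. We call the response \emph{broad} if $\inf_j\kappa_{j,j+i}>0$ for each $i\ge1$. An example is $\kappa_{j,j+i}=2^{-i}$.

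Ordered escape is the linear escape graph of \cite{L12}, and it is used to interpret HIV data in \cite{KPN}. The model also includes escape in any order under symmetric attack. Let the epitopes come in successive groups of size $d$, each group being completed before the next is begun. Let the members of a group be attacked equally and escape independently of order, and let stimulation depend on the number of escapes. Then that number follows our model, with $\mu_k$ proportional to the number of epitopes left in the current group.

Let $T_n(t)$ be the number of generations back to the most recent common ancestor of $n$ distinct cells sampled from generation $t$. If they have no common ancestor in generation $0$, put $T_n(t)=t+1$. The \emph{effective size} is
\begin{equation}
N_e=\frac1{N^2}\sum_{t=1}^{N^2}\E\,T_2(t).
\end{equation}
The mean number of neutral differences between two cells is proportional to $N_e$. The horizon $N^2$ is chosen to exceed the neutral time scale, so that $N_e\sim N$ when $\epsilon=0$.

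\subsection{The Parameter Regime}

Both $\mu$ and $\epsilon$ may depend on $N$. Put $r=\log N/\log(\epsilon/\mu)$. We assume
\begin{equation}\label{E:regime}
\frac{\log N}{N}\le\mu\le\frac{\epsilon}{(\log N)^{C_0}},\qquad \epsilon\le\frac{c_0}{r^8\log N},
\end{equation}
where $C_0$ is an absolute constant and $c_0>0$ depends on $\alpha$ and $\delta$. In words, escape mutants arise in every generation, mutation is slower than the immune response, and the immune response is slower than viral replication. For large $N$ the second condition holds whenever $\epsilon\le(\log N)^{-9}$. If $\mu=N^{-\nu}$ with $0<\nu<1$, then (\ref{E:regime}) includes the scaling $\epsilon=\beta/\log N$ of \cite{L09} for all small $\beta$.

\subsection{Decomposition of the Dynamics}

Each strain is born rare at the front of the chain, grows, and is removed by the response. In time $T$ the response builds an advantage $\epsilon T$ for escape. This carries a mutant from one copy to $N$ copies when $\epsilon T^2\approx\log N$, which explains the scale $\sqrt{\log N/\epsilon}$. Backward in time, a lineage moves down the chain, and two lineages can merge at an appreciable rate only while they share a rare strain. The difficulty is that the newest strains may have no advantage over one another. Late mutants then contribute as much as early ones, and a lineage might stay in abundant strains throughout.

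\section{Results}

Our first result determines the effective size up to logarithms.

\begin{theorem}\label{T:main}
There are absolute constants $C_0,C$ and $c>0$, and a constant $c_0(\alpha,\delta)>0$, such that under (\ref{E:kernel}) and (\ref{E:regime}), for $N\ge N_0(\alpha,\delta)$,
\begin{equation}
c\sqrt{\frac{\log N}{\epsilon}}\le N_e\le\frac{(\log N)^C}{\sqrt\epsilon}.
\end{equation}
Moreover, for each $t\le N^2$, all $N$ cells of generation $t$ satisfy
\begin{equation}
\Pr\Big(T_N(t)>\frac{(\log N)^C}{\sqrt\epsilon}\Big)\le N^{-5}.
\end{equation}
\end{theorem}

For a broad response the lower bound is attained.

\begin{theorem}\label{T:broad}
In the setting of Theorem \ref{T:main}, fix a broad response and $\nu>0$, and suppose $\mu\le\epsilon N^{-\nu}$. There is $C=C(\alpha,\delta,\kappa,\nu)$ such that for large $N$, all $t\le N^2$ and all $2\le n\le N$,
\begin{equation}
\E\,T_n(t)\le C\log n\,\sqrt{\frac{\log N}{\epsilon}}.
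\end{equation}
In particular, $N_e$ lies between two constant multiples of $\sqrt{\log N/\epsilon}$.
\end{theorem}

The lower bound uses almost nothing of the model. By a \emph{response of speed $\epsilon$} we mean any rule, possibly random and dependent on the whole past, that gives each cell a pressure $P\ge0$ such that $P=0$ in generation $0$ and the pressure of a cell exceeds that of its parent by at most $\epsilon$. Parents are chosen independently with probabilities proportional to $e^{-P}$. This allows any number of epitopes, any order of escape and any cross-reactivity. The model of Section \ref{S:model} is an example.

\begin{theorem}\label{T:lower}
There are absolute constants $c,C>0$ such that for large $N$, every response of speed $\epsilon\in[1/N,1/\log N]$, and every integer $1\le T\le\sqrt{\log N/\epsilon}$,
\begin{equation}\label{E:lower}
\frac1{N^2}\sum_{t=1}^{N^2}\Pr(T_2(t)\le T)\le\frac{C\epsilon T^2}{\log N}+N^{-c}.
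\end{equation}
In particular $N_e\ge c\sqrt{\log N/\epsilon}$.
\end{theorem}

Last, consider \emph{free escape}, a version of the antigenic variation model of \cite{NM}. Each offspring mutates with probability $\mu$ to a strain never seen before. Each strain $i$ has its own clone, which starts at zero and obeys $p_i(t+1)=p_i(t)+\epsilon(x_i(t)-\alpha p_i(t))$, and the pressure on strain $i$ is $p_i$.

\begin{theorem}\label{T:free}
Under free escape, with $\log N/N\le\mu\le\epsilon\le1/\log N$ and $N$ large,
\begin{equation}
N_e\ge c\min\Big\{\frac1\mu,\ \sqrt{\frac{N\mu}{\epsilon\log N}}\Big\}.
\end{equation}
\end{theorem}

To compare the results, take $\mu=N^{-\nu}$ with $0<\nu<1$ and $\epsilon=\beta/\log N$ with $\beta$ small and fixed.
\begin{center}
\begin{tabular}{|l||l|}
\hline
Setting & Effective size\\ \hline
no immune response & $\sim N$\\ \hline
free escape & at least $cN^{\min(\nu,(1-\nu)/2)}$\\ \hline
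chain of escapes & at most a power of $\log N$\\ \hline
chain of escapes, broad response & of order $\log N/\sqrt\beta$\\ \hline
any response of speed $\epsilon$ & at least $c\log N/\sqrt\beta$\\ \hline
\end{tabular}
\end{center}

\section{Discussion}

Theorems \ref{T:main} and \ref{T:broad} show that CD8 attack alone can keep the effective size small throughout an infection, even when every escape arises many times in each generation. The census size and the mutation rate enter only through logarithms. Theorem \ref{T:lower} shows that the proposal $N_e\approx\epsilon^{-1/2}$ must be corrected by a factor of at least $\sqrt{\log N}$. In this chronic setting a faster response lowers the scale of neutral diversity. The opposite trend was suggested in \cite{L09} for the transient that follows a single costly escape.

The genealogy is not that of a neutral population of constant size $N_e$. In such a population two lineages merge within $xN_e$ generations with probability about $x$ when $x$ is small. In the setting of Theorem \ref{T:broad}, the time average of this probability is $O(x^2)+o(1)$ by (\ref{E:lower}). A delay of this kind also occurs with fixed selection coefficients \cite{DWF,Sch}.

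It has been argued that a low dimensional antigenic space keeps phylogenies narrow, and that strain specific immunity by itself does not \cite{GG,Ferguson}. Theorems \ref{T:main} and \ref{T:free} prove such a contrast for two models with the same census size, mutation rate and immune speed.

The results have limits. We hold the number of infected cells fixed, and we omit recombination and fitness costs. We do not identify a limiting coalescent or treat escape graphs between the two extremes. Our proof gives $C_0=600$ and $C=111$ in Theorem \ref{T:main}. These values are far from optimal, so the theorem is a scaling law and not a numerical prediction. We expect the true power of $\log N$ to depend on the breadth of the response, since narrow responses should behave like Fisher waves \cite{Chardes,BDMM}.

\section{Proofs of Theorems}\label{S:proofs}

In this section we derive the theorems from lemmas proved later. Section \ref{S:forward} controls the strain counts, Section \ref{S:backward} controls the lineages, and the appendix contains two elementary estimates.

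Throughout, $N$ is large and $L=\log N$. The $\sigma$-field $\F_t$ contains everything up to generation $t$. A statement holds \emph{with overwhelming probability} (w.o.p.) if it holds for all strains and all times up to $2N^2$ outside an event of probability $O(N^{-10})$. In each single estimate the failure probability can be made smaller than any power of $N$ by enlarging a constant, and we leave the union bounds implicit. The constants $c,C$ may change from line to line. Take $C_0=600$ and set
\begin{gather}
T_0=\sqrt{L/\epsilon},\quad b=\sqrt{\epsilon L},\quad z=(\epsilon/\mu)^{1/4},\quad T^*=L^{110}/\sqrt\epsilon,\notag\\
q=\lceil C_1r^2\rceil,\quad m=q^3,\quad H=\lceil4AqT_0\rceil,\quad Q=Aqb,\\
\Delta=\lfloor1/(qQ)\rfloor,\quad K=\lceil m^4LH\rceil,\quad K_1=zK,\quad W=5m^2H.\notag
\end{gather}
Here $q$ will bound the range of living strains, $H$ their lifetime and $Q$ their growth rate. Fluctuations will be negligible for strains with at least $K$ cells.

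The constant $A\ge1$ comes from Lemma \ref{L:area} and depends only on $\delta$. We then choose $C_1$ large and finally $c_0$ small. Up to the end of Lemma \ref{L:wave}, the constants $C$ do not depend on $C_1$. Since $q^2b\le4C_1^2\sqrt{c_0}$ and $\epsilon H\le5Q$, we may assume
\begin{equation}\label{E:small}
qQ\le\tfrac12,\qquad(1-\alpha\epsilon)^{2H}\ge\tfrac12,\qquad H\ge8m.
\end{equation}
Also $q\le L^2$, $z\ge L^{150}$ and $K\le L^{29}/\sqrt\epsilon$, so
\begin{equation}\label{E:scales}
QH\le5A^2q^2L,\qquad q\mu K_1T^*\le z^{-2},\qquad K_1/N\le b/z^2,\qquad Nz^{-q}\le1.
\end{equation}

Let $\HH$ be generated by the strains of all cells in all generations, but not by their parentage. Given $\HH$, the parents of different cells are independent. Indeed, the joint law of parents and strains is a product over cells, and the growth factors in it are functions of the strains.

A \emph{period} is a time interval $[s,s+W]$ with $s\ge2H$. Let $\gamma$ be the minimum, over pairs of cells in generation $s+W$, of the conditional probability given $\HH$ that they have a common ancestor in generation $s$. Section \ref{S:backward} defines an exceptional event for each period, whose conditional probability given $\HH$ is called $\eta$. It also uses an event $\G\in\HH$ of overwhelming probability.

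\begin{proof}[Proof of Theorem \ref{T:main}]
The lower bound is a case of Theorem \ref{T:lower}. For the upper bound we show that $\Pr(T_N(t)>T^*)\le N^{-5}$. This suffices because $T_N(t)\le t+1$, and for the same reason we may assume $t\ge T^*-1$.

Let $\rho=cq^{-45}L^{-4}$ be as in Lemma \ref{L:meet}, and take $J=\lceil C'L/\rho\rceil$ consecutive periods ending at $t$. They fit, since $JW\le Cq^{52}L^5T_0\le T^*/2$. By Lemma \ref{L:accident}, w.o.p. their values of $\eta$ sum to at most $CL$. If $C'$ is large, at least half of them therefore have $\eta\le\rho$. On $\G$ each of these has $\gamma\ge\rho$, by Lemma \ref{L:meet}. Given $\HH$, a pair of lineages then crosses all $J$ periods without merging with probability at most $(1-\rho)^{J/2}\le N^{-10}$. Now sum over pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:broad}]
Here $q$ is bounded, $W\le CT_0$ and $z\ge N^{\nu/4}$. Take $J$ consecutive periods ending at $t$, with $JW\le T^*$. By Lemma \ref{L:accident}, outside an event of probability $C/z$, the event $\G$ holds and all these periods have $\eta\le1/z$. By Lemma \ref{L:broad}, each period is \emph{tight} with conditional probability at least $1/2$ given its past, and tight periods then have $\gamma\ge c$. If $J'$ periods are tight, then $\E(1-c)^{J'}\le(1-c/2)^J$. Hence
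\[
\Pr(T_n(t)>JW+2H)\le n^2(1-c/2)^J+C/z.
\]
This is trivially true if the periods do not fit after time $2H$. Summing over $J$ and using the tail bound at $T^*$ gives $\E T_n(t)\le CW\log n+CT^*/z+1\le CT_0\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Give a cell of generation $t$ the \emph{value} $g=\epsilon t-P$. Values lie in $[0,\epsilon t]$ and never decrease along a line of descent. So the least value $g_*(t)$ in generation $t$ is nondecreasing. A cell's growth factor is $e^{g-\Gamma(t)}$, where $e^{\Gamma(t)}$ is the population mean of $e^g$, and $\Gamma\ge g_*$.

For $T\le t\le N^2$ put $h=L/(5T)$ and $y=g_*(t-T)+h$. Call $t$ \emph{fast} if more than $N^{3/4}$ cells of generation $t$ have value above $y$. If a cell of generation $t$ has value at most $y$, its ancestors since $t-T$ have growth factors at most $e^h$. Lemma \ref{L:pairs} therefore gives
\begin{equation}\label{E:slow}
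\Pr(T_2(t)\le T,\ t\text{ not fast})\le2TN^{-3/5}+2N^{-1/4}\le N^{-c}.
\end{equation}

Suppose $t$ is fast, and let $D=C'T$ for a large integer constant $C'$. The cells with value above $y$ are the fittest, and their offspring also have value above $y$. Apply Lemma \ref{L:conc}(i) to their number, with $a_v=\max(1,e^{y-\Gamma(v)})$. Since $LD=o(N^{3/4})$, it shows that w.o.p. $\prod_{v=t}^{t+D-1}e^{y-\Gamma(v)}\le N$. The first assertion of Lemma \ref{L:growth}(a) holds for any response, with the same proof. Applied to a cell of least value in generation $t+D$, it gives
\[
N^{-C}\le Ne^{D(g_*(t+D)-y)}.
\]
For large $C'$ this implies $g_*(t+D)-g_*(t-T)\ge h/2$. But these differences sum over $t$ to at most $(D+T)\cdot2\epsilon N^2$. So w.o.p. at most $CN^2\epsilon T^2/L$ times are fast. With (\ref{E:slow}) this proves (\ref{E:lower}). Taking $T=\lfloor cT_0\rfloor$ gives $N_e\ge T/2$.
\end{proof}

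\begin{proof}[Proof of Theorem \ref{T:free}]
Let $T=\lfloor c_1\min\{1/\mu,\sqrt{N\mu/(\epsilon L)}\}\rfloor$ for a small $c_1$. Then $T\le\sqrt N$, and we may assume $T\ge100$. Let $w^*=1/\sum_ix_ie^{-p_i}\ge1$, which bounds every growth factor. We claim that, uniformly in $u$, with probability $1-o(1)$,
\begin{equation}\label{E:free}
\prod_{v=u+T}^{u+2T-1}w^*(v)\le N.
\end{equation}

Fix a set $\mathcal B$ of at most $2\epsilon T^2\le N/2$ cell labels in the generations $(u,u+2T]$. Let $Y(v)$ count the cells whose strain was founded after time $u$ by a cell outside $\mathcal B$. Until one of these strains has pressure above $1/T$,
\[
\E[Y(v+1)\mid\F_v]\ge(1-\mu)e^{-1/T}w^*(v)Y(v)+\mu N/2.
\]
Apply Lemma \ref{L:conc}(i) to $Y(v)+\frac12\mu N(u+T-v)_+$. Take $a_v=(1-\mu)e^{-1/T}$ for $v<u+T$, and $w^*(v)$ times this afterward. Take $B=e^3$ and $x=N\mu/(48e^3)$. With probability at least $1-e^{-x}$, either the process is stopped before $u+2T$, or $N\ge Y(u+2T)\ge\frac18e^{-3}\mu NT\prod w^*$, which implies (\ref{E:free}).

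There are at most $e^{4c_1^2N\mu}$ sets $\mathcal B$, so for small $c_1$ this alternative holds for all of them with probability $1-o(1)$. Now let $\mathcal B$ consist of the founders of the new strains $i$ with $\sum_{u<v\le u+2T}x_i(v)>1/(\epsilon T)$. There are at most $2\epsilon T^2$ of these, and for this set the process is not stopped. The claim follows.

Put $T'=\lfloor T/20\rfloor$. Under (\ref{E:free}), all but $6T'$ of the times $t\in(u+T,u+2T]$ satisfy $\prod_{v=t-T'}^{t-1}w^*(v)\le N^{1/5}$. By Lemma \ref{L:pairs}, the probability that this holds and $T_2(t)\le T'$ is $o(1)$. Averaging over $t$ gives $N_e\ge T'/2$.
\end{proof}

\section{The Forward System}\label{S:forward}

We return to the model of Section \ref{S:model}. Put $V_j=\sum_{i\ge j}n_i$. Let $k^-(t)$ be the lowest strain alive at time $t$, and $k^+(t)$ the highest strain that has appeared by time $t$. Both are nondecreasing. We often use that $w_j$ is nondecreasing in $j$ and has population mean $1$. When an estimate relies on an earlier one, it is applied to the process stopped at the first failure of the earlier one.

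\subsection{Growth and Exclusion}

\begin{lemma}\label{L:growth}
The following hold w.o.p.
\begin{itemize}
\item[(a)] Along every line of descent from generation $u$ to generation $t$, the product of the growth factors in generations $u,\dots,t-1$ is at least $N^{-C}$. If $t-u\le H$ and the line carries $M$ mutations, the product is at least $z^MN^{-C}$.
\item[(b)] If $V_j(u)\ge CLD$ and $u\le t\le u+D$, then
\[
V_j(t)\ge\tfrac14V_j(u)\prod_{v=u}^{t-1}\max(1,w_j(v)).
\]
In particular this product is at most $N$.
\item[(c)] If in (b) a strain $k\le j$ is alive at time $t$, then $\sum_{v=u}^{t-1}(P_k-P_j)(v)\le CL$.
\end{itemize}
\end{lemma}

\begin{proof}
A cell's expected number of offspring is its growth factor. So the sum of $1/\prod w$ over the lines from $u$ to $t$ has mean $N$. The sum of $z^M/\prod w$ has mean at most $N(1+\mu z)^H\le eN$. Markov's inequality gives (a).

The cells counted by $V_j$ have mean growth factor at least $\max(1,w_j)$, and their offspring are again counted. So (b) follows from Lemma \ref{L:conc}(i). For (c), part (a) gives $\prod w_k\ge N^{-C}$ and part (b) gives $\prod w_j\le N$.
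\end{proof}

The next lemma says that no strain can be common for long.

\begin{lemma}\label{L:area}
There is $A=A(\delta)$ such that w.o.p. $\sum_{v\in I}x_k(v)\le AT_0$ for every $k$ and every interval $I$ of at most $H$ generations.
\end{lemma}

\begin{proof}
Let $u$ be the first time in $I$ at which the sum over earlier times in $I$ reaches $2T_0/\delta$. If there is none we are done. By (\ref{E:cd8}) and (\ref{E:small}), $p_{k+1}\ge b$ from time $u$ to the end of $I$.

Write $V=V_{k+1}$ and $S_j=\sum_{i\ge j}w_in_i\ge V_j$. While $V\le N/2$ we have $S_{k+1}\ge2e^bV/(1+e^b)$. Hence, with $\theta=b/4$,
\[
\E[V(v+1)\mid\F_v]=(1-\mu_k)S_{k+1}+\mu_kS_k\ge(1+\theta)V+\mu_kn_k.
\]
As $V(v+1)$ is conditionally binomial and $1-e^{-\theta}\ge\theta/(1+\theta)$, the process
\[
\exp\Big(-\theta V(v)+\tfrac12\theta\mu_kN\sum_{u\le v'<v}x_k(v')\Big)
\]
is a supermartingale up to that point. Let $D=\lceil C'T_0\rceil$ and $K_0=C'LD\le N/2$. By the maximal inequality, w.o.p. the sum of $x_k$ from time $u$ until $V$ reaches $K_0$ is at most $1+C(K_0+L/\theta)/(\mu_kN)$. This is at most $CT_0$, because $\mu_kN\ge\delta L$.

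For large $C'$, Lemma \ref{L:growth}(c) shows that $D$ generations after $V$ reaches $K_0$, either $I$ has ended or all strains up to $k$ are extinct. Adding the three contributions proves the lemma.
\end{proof}

\subsection{The Living Strains}

\begin{lemma}\label{L:wave}
W.o.p., for all $t$,
\begin{itemize}
\item[(a)] $k^+(t)-k^-(t)\le q$;
\item[(b)] $k^-(t+H)>k^+(t)$;
\item[(c)] $|P_i-P_j|(t)\le Q$ and $|\log w_j(t)|\le Q$ for $i,j\in[k^-(t),k^+(t)]$;
\item[(d)] $k^+(t+H)\le k^+(t)+m$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that (a) holds up to time $t$. The times $v\le t$ with $k^-(v)\le k\le k^+(v)$ form an interval, during which all living strains lie in $[k-q,k+q]$. If it contained $H$ generations, Lemma \ref{L:area} would give $H\le(2q+1)AT_0$, which is false. This proves (b) up to time $t$. It also shows that $\sum_{v\le t}x_k(v)\le AT_0$ for every $k$. By (\ref{E:cd8}) and (\ref{E:kernel}), every $p_k$ is then at most $\epsilon AT_0=Ab$, and (c) follows. By Lemma \ref{L:growth}(a), a line of descent gains at most $(CL+QH)/\log z\le Cq^2r\le m$ mutations in $H$ generations. This gives (d).

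It remains to show that $M=k^+(t)-k^-(t)\le q-1$, for then (a) holds at time $t+1$. Put $k=k^-(t)$ and let $u$ be the first time that $V_k\ge K$. All strains from $k$ upward first appeared after time $t-H$, and so $t-u<H$. Let $f(v)$ be the largest $j$ such that $V_j$ has reached $K$ by time $v$. We bound the total growth available at $f$, and then the growth that each advance of $f$ requires.

\medskip\noindent\textbf{Available growth.} Let $u\le v<t$. Lemma \ref{L:growth}(b) gives $V_{f(v)}(v)\ge K/4$, and strain $k$ is alive at time $t$. By (\ref{E:small}) no clone loses half its strength during $[v,t]$. So Lemma \ref{L:growth}(c) gives
\[
(P_k-P_{f(v)})(v)\le\min\big(Q,\,CL/(t-v)\big).
\]
Also $\prod_{v=u}^{t-1}\max(1,w_k)\le N$ by Lemma \ref{L:growth}(b). Therefore
\begin{equation}\label{E:available}
\sum_{v=u}^{t-1}\log\max(1,w_{f(v)}(v))\le CL\big(1+\log(QH/L)\big)\le CL\log q.
\end{equation}

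\noindent\textbf{Required growth.} Call $j\in[k,k^+(t))$ \emph{regular} if $n_j\ge K_1$ in the generation just before strain $j+1$ first appears. When $n_{k^+}<K_1$, the chance that $k^+$ increases in the next generation is at most $2\mu K_1$. So the number $I$ of such increases in $H$ given generations has $\E z^I\le(1+2z\mu K_1)^H\le e$. W.o.p., then, at most $Cr$ of our $M$ strains are not regular.

Define
\[
\phi(v)=K+\sum_{i\le f(v)}z^{i-f(v)}n_i(v).
\]
Let $Y(v+1)$ be $K$ plus the sum of $z^{i-f(v)}$ over those cells of generation $v+1$ whose parent has strain at most $f(v)$, where $i$ is the cell's own strain. Then
\begin{equation}\label{E:phi}
\E[Y(v+1)\mid\F_v]\le(1+\mu z)\max(1,w_{f(v)}(v))\,\phi(v).
\end{equation}
If $f$ does not increase at this step, then $\phi(v+1)\le Y(v+1)$. Fewer than $K$ cells lie above $f(v)$, and w.o.p. they have at most $3K$ offspring. So if $f$ increases,
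\[
\phi(v+1)\le Y(v+1)/z+4K\le5Y(v+1).
\]
If moreover $j=f(v)$ is regular, then $V_j$ has already reached $K_1$, so $V_j(v+1)\ge K_1/4$. Thus $Y(v+1)\ge K_1/5$ and $\phi(v+1)\le21Y(v+1)/z$.

Every regular strain is a value of $f$ during $[u,t)$, and $f$ leaves each of them by time $t$, except perhaps the last. So the factor $21/z$ occurs at least $M-Cr$ times. The product over $[u,t)$ of the ratios $Y(v+1)/\E[Y(v+1)\mid\F_v]$ is w.o.p. at most $N^C$, since over any fixed interval it has mean one. Using (\ref{E:available}), (\ref{E:phi}), $\phi(u)\le2N$ and $\phi(t)\ge1$, we get
\[
(M-Cr)\log z\le M\log21+CL\log q.
\]
Since $\log z=L/(4r)\to\infty$, this gives $M\le Cr\log q$. That is at most $q-1$ when $C_1$ is large.
\end{proof}

\subsection{Regularity of the Counts}

Put $\lambda_j(v)=\E[n_j(v)\mid\F_{v-1}]$ and $\xi_j(v)=n_j(v)/\lambda_j(v)$. Let $\Pi_d(i,j)$ be the probability that mutation alone takes strain $i$ to strain $j$ in $d$ generations. For $d\le T^*$ we have $\mu d\le1/2$, so for $j\ge i$,
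\begin{equation}\label{E:Pi}
\frac12\binom d{j-i}\mu_i\cdots\mu_{j-1}\le\Pi_d(i,j)\le\binom d{j-i}\mu_i\cdots\mu_{j-1}.
\end{equation}

\begin{lemma}\label{L:regular}
There is a constant $C_2\ge1$ such that w.o.p. the following hold.
\begin{itemize}
\item[(a)] $n_j(v')\le C_2(n_j(v)+K)$ whenever $H\le v\le v'\le v+\Delta$.
\item[(b)] If $n_j\ge K$ throughout an interval $I$ of positive times, then $|\sum_{v\in I}\log\xi_j(v)|\le C/m^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $D=3q\Delta\le H$ and $u=v-D$. For $D\le d\le D+\Delta$ let $y_d=\sum_in_i(u)\Pi_d(i,j)$. The process $\sum_in_i(t)\Pi_{u+d-t}(i,j)$ runs from $y_d$ at $t=u$ to $n_j(u+d)$. Its conditional mean is multiplied at each step by a factor in $[e^{-Q},e^Q]$, and $Qd\le4$. So Lemma \ref{L:conc} gives
\[
cy_d-CK\le n_j(u+d)\le C(y_d+K).
\]
For $j-i\le q$, (\ref{E:Pi}) gives $\Pi_d(i,j)\le2(1+\frac{\Delta}{D-q})^q\,\Pi_D(i,j)\le2e\,\Pi_D(i,j)$. The terms of $y_d$ with $j-i>q$ total at most $N(\mu d)^q\le Nz^{-q}\le1$. Hence $y_d\le2ey_D+1$, and (a) follows.

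(b) Freedman's inequality \cite{Freedman} states that a martingale with increments bounded by $B$ and total conditional variance at most $V$ moves by $y$ or more with probability at most $2\exp(-y^2/(2V+2By/3))$. We apply it by revealing cells one at a time. For a single generation it shows that w.o.p. $n_j\ge K$ implies $\lambda_j\ge K/2$ and $(\xi_j-1)^2\le CL/K$. Over at most $H$ generations it bounds $|\sum(\xi_j-1)\mathbf 1\{\lambda_j\ge K/2\}|$ by $C\sqrt{LH/K}$, using $B=2/K$ and $V=2H/K$. Finally, $I$ has at most $H$ generations by Lemma \ref{L:wave}(b), and $LH/K\le m^{-4}$.
\end{proof}

Let $\G$ be the event that the conclusions of Lemmas \ref{L:wave} and \ref{L:regular} hold. It belongs to $\HH$. Put $K_2=2C_2K$, and let $t_j$ be the first time that $n_j\ge K_1$. Call the point $(j,v)$ \emph{sparse} if $n_j(v)\le K_2$, and \emph{late} if $v>t_j$. The cells at a late sparse point cannot recover.

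\begin{lemma}\label{L:late}
W.o.p., for every late sparse point $(j,v)$, the cells of strain $j$ in generation $v$ never have more than $K_1$ descendants of strain $j$ in one generation.
\end{lemma}

\begin{proof}
We may assume $n_j(v)>0$. Put $u=t_j$. Strain $j$ is extinct by time $u+H$. Let $R_t=\prod_{v'=u}^{t-1}w_j(v')$. Suppose $R_t\ge z^{-1/2}$ for all $t\in[u,v]$. Apply Lemma \ref{L:conc}(i), with $B=2\sqrt z$, to the unmutated descendants of the $n_j(u)$ cells. It gives
\[
n_j(v)\ge\tfrac12z^{-1/2}\big(K_1/2-C\sqrt zLH\big)>K_2,
\]
a contradiction. So $R_t<z^{-1/2}$ for some $t\le v$.

The conditional mean of $U=N-V_{j+1}$ is multiplied at each step by at most $\min(1,w_j)$. Apply Lemma \ref{L:conc}(ii) from time $u$, taking each $a_t\ge\min(1,w_j(t))$ as small as possible subject to the running product staying at least $z^{-1/2}$. From time $v$ on this product equals $z^{-1/2}$. Hence $U\le3N/\sqrt z$ on $[v,u+H]$. While strain $j$ is alive in this interval,
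\[
1/w_j=\sum_ix_ie^{P_j-P_i}\ge1-QU/N\ge1-3Q/\sqrt z.
\]
So $w_j\le1+1/H$, by (\ref{E:scales}). Lemma \ref{L:conc}(ii) now bounds the descendants in question by $e(2K_2+CLH)\le K_1$.
\end{proof}

\section{The Backward System}\label{S:backward}

Given $\HH$, a cell of strain $j$ in generation $v+1$ has a parent of strain $j$ or $j-1$ with respective probabilities
\begin{equation}\label{E:back}
\frac{(1-\mu_j)w_j(v)n_j(v)}{\lambda_j(v+1)},\qquad\frac{\mu_{j-1}w_{j-1}(v)n_{j-1}(v)}{\lambda_j(v+1)},
\end{equation}
and the parent is uniform within its strain. Thus the strain of a lineage is a Markov chain in backward time, and two lineages are independent until they merge.

\subsection{Mutations from Rare Strains}

Call a cell of strain $j$ in generation $v$ \emph{exposed} if $n_j(v)<K_1$, or if it has an ancestor of strain $j$ at a late sparse point. An \emph{accident} is a mutant offspring of an exposed cell. A period $[s,s+W]$ is \emph{spoiled} if there is an accident in one of the generations $(s+H,s+W]$. Let $\eta$ be the conditional probability of this given $\HH$.

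\begin{lemma}\label{L:accident}
Fix consecutive periods of total length at most $T^*$. W.o.p. their values of $\eta$ sum to at most $CL$. With probability at least $1-C/z$, all these values are at most $1/z$.
\end{lemma}

\begin{proof}
W.o.p. each strain has at most $K_1$ exposed cells in each generation. This follows from Lemma \ref{L:late}, applied at the most recent late sparse point of the strain. By Lemma \ref{L:wave}, the number of accidents in the next generation is then conditionally binomial with mean at most $4q\mu K_1$. By (\ref{E:scales}), the total number $X$ of accidents in our periods is w.o.p. at most $CL$, and $\Pr(X>0)\le Cz^{-2}$. Markov's inequality for $\Pr(X>0\mid\HH)$ gives the second claim.

On $\G$, whether a period is spoiled depends only on the parents of the cells in generations $(s,s+W]$, by Lemma \ref{L:wave}(b). These events are therefore independent given $\HH$. W.o.p. $\Pr(X>CL\mid\HH)\le1/2$, and then Chebyshev's inequality gives $\sum\eta\le2CL+8$.
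\end{proof}

\subsection{Shifting a Lineage}

Fix a period $[s,s+W]$, condition on $\HH$, and assume $\G$. The \emph{core} of the period is $[s+m^2H,s+4m^2H]$. Let $\pi$ be the law of the strain path $(\omega(v))_{s\le v\le s+W}$ of a lineage that starts from the lowest living strain at time $s+W$. Multiplying the probabilities (\ref{E:back}) gives, for a path through living strains,
\begin{equation}\label{E:path}
\pi(\omega)=\frac{n_{\omega(s)}(s)}{n_{\omega(s+W)}(s+W)}\;\mathrm M(\omega)\prod_{v=s}^{s+W-1}w_{\omega(v)}(v)\,\xi_{\omega(v+1)}(v+1).
\end{equation}
Here $\mathrm M(\omega)$ is the product of the factors $\mu_j$ and $1-\mu_j$ along the path. Up to a factor $2$ it depends only on the endpoints. Let $\Omega$ be the set of paths of positive probability that visit no sparse point during the core.

\begin{lemma}\label{L:shift}
$\pi(\Omega^c)\ge c\Delta/(mH)$.
\end{lemma}

\begin{proof}
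We may assume $\pi(\Omega)\ge1/2$. We deform each $\omega\in\Omega$ so that its mutations occur earlier, until it meets a sparse point.

\medskip\noindent\textbf{The deformation.} Cut the core into $3m$ blocks of length $G=mH$, and let $M_i$ be the number of jumps of $\omega$ in block $i$. By Lemma \ref{L:wave}, $M_i\le m^2+q\le2m^2$. So there is an $i<3m$ with
\begin{equation}\label{E:blocks}
M_i\le M_{i+1}+m,
\end{equation}
and we take the first one. Write the increments of $\omega$ in blocks $i$ and $i+1$ as two words of zeros and ones. A \emph{move} deletes a uniformly chosen zero from the first word and inserts a zero at a uniformly chosen position in the second. Let $\omega^d$ be the path after $d\le H$ moves. There are enough zeros by (\ref{E:small}). This path agrees with $\omega$ outside the two blocks, and
\begin{equation}\label{E:move}
\omega^d(v)\le\omega^{d+1}(v)\le\omega^d(v+1).
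\end{equation}

\noindent\textbf{Counting preimages.} Deletion and insertion each take the uniform law on words with a given length and number of ones to another such uniform law. Given $i$, $d$ and a path $\omega'$, the numbers $M_i$ and $M_{i+1}$ of any preimage are determined. So the sum of $\Pr(\omega^d=\omega')$ over the $\omega\in\Omega$ with this $i$ is at most
\[
\frac{\binom G{M_i}\binom G{M_{i+1}}}{\binom{G-d}{M_i}\binom{G+d}{M_{i+1}}}
=\prod_{l=0}^{d-1}\frac{1-M_{i+1}/(G+l+1)}{1-M_i/(G-l)}.
\]
The denominators are at least $2/3$. By (\ref{E:blocks}), $M_i/(G-H)-M_{i+1}/(G+H)\le6/H$. Each factor is therefore at most $1+9/H$. Summing over $i$,
\begin{equation}\label{E:preimage}
\sum_{\omega\in\Omega}\Pr(\omega^d=\omega')\le3e^9m.
\end{equation}

\noindent\textbf{Comparing weights.} Let $d^*$ be the first $d$ such that $\omega^d$ visits a point with $n_j(v)<K$ in the two blocks. Let $v_0$ be the time between the blocks. Then $\omega^H(v_0-H)=\omega(v_0)$, and by Lemma \ref{L:wave}(b) this strain has not appeared at time $v_0-H$. So $d^*\le H$.

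For $d<d^*$, both $\omega$ and $\omega^d$ consist within the two blocks of at most $4m^2+1$ constant pieces, on which the counts are at least $K$. By Lemma \ref{L:regular}(b), their products of the $\xi$'s in (\ref{E:path}) differ by a bounded factor. Since $\omega^d\ge\omega$, no growth factor has decreased. Hence
\begin{equation}\label{E:weight}
\pi(\omega^d)\ge c\,\pi(\omega)\prod_v\frac{w_{\omega^d(v)}(v)}{w_{\omega(v)}(v)}\ge c\,\pi(\omega),\qquad d<d^*.
\end{equation}

\noindent\textbf{The last moves.} Suppose $\omega^{d^*}(v)=j$ and $n_j(v)<K$. Let $d\ge0$ and $d^*-\Delta\le d<d^*$. Paths have steps $0$ or $1$, so by (\ref{E:move}) we have $\omega^d(v')=j$ for some $v'\in[v,v+\Delta]$ within the two blocks. By Lemma \ref{L:regular}(a), $(j,v')$ is sparse. Thus $\omega^d\notin\Omega$. In particular $d\ne0$, so there are exactly $\Delta$ such values of $d$. By (\ref{E:weight}) and (\ref{E:preimage}), for any integer $1\le d_0\le H$,
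\begin{align}\label{E:flux}
\Delta\sum_{\omega\in\Omega}\pi(\omega)\Pr(d^*\le d_0)
&\le\sum_{d<d_0}\sum_{\omega\in\Omega}\pi(\omega)\Pr(d<d^*,\ \omega^d\notin\Omega)\notag\\
&\le Cmd_0\,\pi(\Omega^c).
\end{align}
Taking $d_0=H$ proves the lemma.
\end{proof}

\subsection{Coalescence}

Let $v_j$ be the last time before $t_j$ at which $n_j\le K_2$.

\begin{lemma}\label{L:meet}
Assume $\G$.
\begin{itemize}
\item[(a)] Suppose $\eta\le\pi(\Omega^c)/2$. Then some strain $j$ that is alive during the core has $s\le v_j$, $v_j+\Delta<t_j<s+W$ and $k^+(t_j)=j$, and has the following property. Given $\HH$, the lineage of any cell of generation $s+W$ lies in strain $j$ throughout $[v_j,v_j+\Delta]$ with probability at least $\pi(\Omega^c)/(8m^3)$.
\item[(b)] Let $\rho=cq^{-45}L^{-4}$ with $c$ small. If $\eta\le\rho$, then $\gamma\ge\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Follow a cell of the lowest strain. With conditional probability at least $\pi(\Omega^c)/2$, the period is not spoiled and this lineage visits a sparse point $(j,v)$ in the core. Suppose this happens. Strain $j$ is extinct by time $v+H$, so in forward time the lineage leaves it by a mutation within the period. This mutation is not an accident. Hence $(j,v)$ is not late, and the lineage stays in strain $j$ from time $v$ until at least $t_j$.

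Now $v\le v_j$. By Lemma \ref{L:regular}(a), $n_j\le CK$ on $[v_j,v_j+\Delta]$, so $v_j+\Delta<t_j$. The first cell of strain $j+1$ is born between times $v-H$ and $v+H$, and it is not an accident either. So $k^+(t_j)=j$. These properties of $j$ are determined by $\HH$. At most $4m^3$ strains are alive during the core, so one of them has the stated probability for the lowest lineage.

Couple the strain path of any other lineage to the lowest one, letting them move together once they meet. They cannot cross without meeting, so the other path is never lower. No strain above $j$ exists on $[v_j,v_j+\Delta]$. So whenever the lowest path is in strain $j$ on this interval, the other one is too.

(b) We have $H/\Delta\le Cq^3L$ and $K/\Delta\le Cq^{15}L^2$. By Lemma \ref{L:shift}, $\pi(\Omega^c)\ge cq^{-6}/L$, so (a) applies. Two independent lineages both lie in strain $j$ throughout $[v_j,v_j+\Delta]$ with probability at least $(cq^{-15}/L)^2$. Given their strain paths, they choose independently among at most $CK$ cells in each of these generations. So they meet with probability at least $c\Delta/K$. Multiplying the two bounds gives (b).
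\end{proof}

\subsection{Broad Responses}

We now assume the hypotheses of Theorem \ref{T:broad} and let constants depend on $\kappa$ and $\nu$. Then $q$ and $m$ are bounded, $H$ is of order $T_0$, and $Q$ and $1/\Delta$ are of order $b$.

\begin{lemma}\label{L:broad}
For each period $[s,s+W]$ there is an event in $\HH\cap\F_{s+W}$, on which we call the period tight, with $\Pr(\text{tight}\mid\F_s)\ge1/2$. On $\G$, every tight period with $\eta\le1/z$ has $\gamma\ge c$.
\end{lemma}

\begin{proof}
\textbf{Every escape is advantageous.} Let $v\ge2H$ and $k^-(v)\le j\le k^+(v)+q$. By Lemma \ref{L:wave}, the strains alive during $[v-2H,v-H]$ lie in $[j-2m-2q,j-1]$. As the response is broad, (\ref{E:cd8}) and (\ref{E:small}) give a constant $c_2>0$ with
\begin{equation}\label{E:step}
p_j(v)\ge c_2b.
\end{equation}

\noindent\textbf{Few moves suffice.} We show that $\pi(\Omega^c)\ge c$ on $\G$. Assume $\pi(\Omega)\ge1/2$ and return to the proof of Lemma \ref{L:shift}. A move increases $\sum_v\omega(v)$ by the number of ones between the deleted zero and the inserted zero. By Lemma \ref{L:wave}(b), the second word always has a one among its first $2H$ letters. So each move increases the sum with conditional probability at least $1/2$.

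Let $d_0=\lceil C'/b\rceil\le H$. With probability at least $7/8$, the increase after $d_0$ moves is at least $d_0/4$. If also $d^*>d_0$, then (\ref{E:weight}) and (\ref{E:step}) give $\pi(\omega^{d_0})\ge ce^{c_2C'/4}\pi(\omega)$. By (\ref{E:preimage}), this case has total mass at most $Ce^{-c_2C'/4}$, which is at most $1/8$ for large $C'$. Thus $\sum_{\omega\in\Omega}\pi(\omega)\Pr(d^*\le d_0)\ge1/4$, and (\ref{E:flux}) gives $\pi(\Omega^c)\ge c$.

\medskip\noindent\textbf{The founding of a strain.} Let $D=\lceil8/(c_2b)\rceil$. Call strain $j$ \emph{good} if there is a time $\sigma\ge s$ such that $n_j>0$ on $[\sigma,t_j)$ and
\begin{equation}\label{E:good}
\max_{v\le\sigma+D}n_j(v)\le C_3D,\qquad\sum_{\sigma\le v<t_j}\frac{\mu_{j-1}n_{j-1}(v)}{n_j(v)}\le C_3.
\end{equation}
Call the period tight if every strain $j$ that is alive during the core, and has $t_j<s+W$ and $k^+(t_j)=j$, is good. We also call it tight if a conclusion of Lemma \ref{L:wave} fails by time $s+W$, so we may stop all processes at such a failure.

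The strains in question satisfy $k^+(s)+q<j\le k^+(s)+4m^3$. Their number is bounded. It therefore suffices to fix $j$ in this range and make its conditional failure probability smaller than any given constant. Put
\[
\psi(v)=\sum_{i<j}n_i(v)\prod_{l=i}^{j-1}(\mu_lD),\qquad\chi=\psi+n_j.
\]
These are sums over cells of weights in $[0,1]$. Direct computation gives
\begin{equation}\label{E:psi}
\E[\psi(v+1)\mid\F_v]\le w_{j-1}(1+\tfrac1D)\psi(v),\qquad\E[\chi(v+1)\mid\F_v]\le e^Q(1+\tfrac1D)\chi(v).
\end{equation}
The strains below $j-q$ contribute at most $Nz^{-q}\le1$ to $\chi$. In particular $\chi(s)\le1$. Let $\theta$ be the first time after $s$ that $\chi\ge\Lambda D$, where $\Lambda$ is a large constant, and put $\sigma=\theta+qD$. In the following estimates we first choose $\Lambda$ large and then $C_3$.

Reveal the cells of generation $\theta$ one at a time. Once their weights total $\Lambda D$, the remaining cells have expected total weight at most $4\Lambda D$. So $\E[\chi(\theta)\mid\F_s]\le6\Lambda D$. By (\ref{E:psi}) and the maximal inequality, the first bound in (\ref{E:good}) fails with probability at most $C\Lambda/C_3$.

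Since $\binom{qD}l\ge D^l$ for $l\le q$, (\ref{E:Pi}) gives $\sum_in_i(\theta)\Pi_{qD}(i,j)\ge(\Lambda D-1)/2$. Apply Lemma \ref{L:conc}(i) as in the proof of Lemma \ref{L:regular}(a), now with $x=c\Lambda$. It shows that $n_j(\sigma)\ge c\Lambda D$ with probability at least $1-e^{-c\Lambda}$.

From time $\sigma$, run the process until $V_j\ge K_1$. For the strains in question this happens at $t_j$. Until then $k^-<j\le k^++q$, so (\ref{E:step}) applies and $1/w_j\le e^{-c_2b}+2K_1/N$. By (\ref{E:scales}), the factors $a_v=(1-\mu_j)w_j(v)$ satisfy
\[
a_v\ge1+\tfrac1D,\qquad w_{j-1}(v)(1+\tfrac1D)\le(1-\tfrac1D)a_v.
\]
Let $R_v=a_\sigma\cdots a_{v-1}$, and let $Z(v)$ count the unmutated descendants of the $n_j(\sigma)$ cells. Then $Z/R$ is a martingale with variance at most $n_j(\sigma)\sum_{l\ge1}(1+1/D)^{-l}=n_j(\sigma)D$. Given $n_j(\sigma)\ge c\Lambda D$, Doob's inequality shows that $n_j(v)\ge\frac12c\Lambda DR_v$ throughout, with probability at least $1-C/\Lambda$.

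On the other hand $\mu_{j-1}n_{j-1}\le\psi/D$, and by (\ref{E:psi}) the mean of $\psi(v)/R_v$ is at most $C\Lambda D(1-1/D)^{v-\sigma}$. So $\sum_v\mu_{j-1}n_{j-1}(v)/R_v$ has mean at most $C\Lambda D$. By Markov's inequality, the second bound in (\ref{E:good}) fails with further probability at most $C/C_3$. This proves $\Pr(\text{tight}\mid\F_s)\ge1/2$.

\medskip\noindent\textbf{Coalescence.} Assume that $\G$ holds, the period is tight and $\eta\le1/z$. Lemma \ref{L:meet}(a) gives a good strain $j$ that each lineage occupies at time $v_j$ with probability at least $c$. Since $C_3D<K_2$, we have $v_j\ge\sigma+D$. By (\ref{E:back}), (\ref{E:good}) and $w_{j-1}\le w_j$, a lineage at $(j,v_j)$ remains in strain $j$ back to time $\sigma$ with probability at least $e^{-2C_3}$. Two lineages that do so choose among at most $C_3D$ cells in each of $D$ generations. They therefore meet with probability at least $1-e^{-1/C_3}$.
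\end{proof}

\appendix
\section*{Appendix}

\begin{lemma}\label{L:conc}
Let $Y(v)\ge0$ and $a_v>0$ be adapted, and put $R_v=a_u\cdots a_{v-1}$. Let $D\ge1$, $B\ge1$ and $x>0$. Let $\tau\in[u,u+D]$ be a stopping time with $R_v\ge1/B$ for $v\le\tau$.
\begin{itemize}
\item[(i)] Suppose that for $v<\tau$, $Y(v+1)$ is at least a sum of $[0,1]$-valued variables that, given $\F_v$, are independent with total mean at least $a_vY(v)$. Then with conditional probability at least $1-e^{-x}$ given $\F_u$,
\[
Y(v)/R_v\ge Y(u)/2-3xBD\quad\text{for all }v\in[u,\tau].
\]
\item[(ii)] If the hypothesis of (i) holds with ``at most'' in both places, then with the same probability $Y(v)/R_v\le2Y(u)+2xBD$ for all $v\in[u,\tau]$.
\end{itemize}
\end{lemma}

\begin{proof}
A sum $S$ of independent $[0,1]$-valued variables with mean $\lambda$ has $\E e^{yS}\le\exp(\lambda(e^y-1))$ for real $y$.

For (i), let $1/\theta_v=B(3D+u-v)$, so that $\theta_v=\theta_{v+1}/(1+B\theta_{v+1})$. Since $1-e^{-y}\ge y/(1+y)$ for $y\ge0$, the process $\exp(-\theta_vY(v)/R_v)$ is a supermartingale up to $\tau$.

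For (ii), let $1/\theta_v=B(D+v-u)$, so that $\theta_v=\theta_{v+1}/(1-B\theta_{v+1})$. Since $e^y-1\le y/(1-y)$ for $0\le y<1$, the process $\exp(\theta_vY(v)/R_v)$ is a supermartingale up to $\tau$.

In both cases the maximal inequality gives the claim.
\end{proof}

Unless another value is stated, we use this lemma with $x=CL$.

\begin{lemma}\label{L:pairs}
Consider any response of speed $\epsilon$, and let $a_v\ge1$ be adapted. Sample two distinct cells from generation $u+T$. With probability at most $2TN^{-3/5}$, all of the following occur: the cells have a common ancestor in generation $u$; their ancestors in each generation $v\in[u,u+T)$ have growth factors at most $a_v$; and $a_u\cdots a_{u+T-1}\le N^{1/5}$.
\end{lemma}

\begin{proof}
For each cell $i$ of generation $u$, let $Y_i(v)$ count its descendants in generation $v$ whose ancestors in generations $u,\dots,v-1$ obey the bound. Put $S=\sum_iY_i(Y_i-1)$. Given $\F_v$, the variable $Y_i(v+1)$ is binomial with mean at most $a_vY_i(v)$. So $\E[S(v+1)\mid\F_v]\le a_v^2(S(v)+N)$, and hence
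\[
\E\big[S(u+T)/(a_u\cdots a_{u+T-1})^2\big]\le TN.
\]
The probability in question is therefore at most $TN^{7/5}/(N(N-1))$.
\end{proof}

\end{document}
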